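\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[DIV14]{typearea}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A short proof of the quenched weak invariance principle
under the Dedecker--Rio condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

\noindent We give a short proof of the quenched functional central limit
theorem of Dedecker, Merlev\`ede and Peligrad. Under their projective
criterion, the sequence is shown to be the sum of a square integrable
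martingale difference and a coboundary. The transfer function need not be
integrable, but its product with the observable is, and this makes the
coboundary negligible. The proof only requires the weaker criterion of
Dedecker and Rio, and so it also establishes a conjecture of Barrera, Peligrad
and Peligrad.

\begin{center}\textbf{R\'esum\'e}\end{center}

\noindent Nous donnons une preuve courte du principe d'invariance conditionnel
presque s\^ur de Dedecker, Merlev\`ede et Peligrad. Elle repose sur une
d\'ecomposition martingale--cobord dont la fonction de transfert n'est pas
n\'ecessairement int\'egrable, et reste valable sous le crit\`ere plus faible
de Dedecker et Rio.

\section{Introduction}

Consider a Markov chain $(\xi_i)$ with kernel $P$ and invariant probability
$\pi$, and the sums $S_n=f(\xi_1)+\cdots+f(\xi_n)$ of a centered function $f$
in $\Lb^2(\pi)$. The functional central limit theorem (FCLT) for $S_n$ is called
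quenched when it holds for the chain started from $\pi$-almost any point. For a
general stationary sequence, the starting point is replaced by the whole past.

The classical way to obtain such a result goes back to Gordin (1969) and Gordin
and Lifschitz (1978): one solves the Poisson equation in $\Lb^2(\pi)$, and $S_n$
becomes a martingale up to a negligible telescoping sum. Approximate solutions
were later used by Derriennic and Lin (2001), and by Cuny and Merlev\`ede
(2014), who reached the condition of Maxwell and Woodroofe (2000).

Dedecker and Rio (2000) proved the stationary FCLT under a condition of another
type, the convergence of $f\sum_{k\le n}P^kf$ in $\Lb^1(\pi)$. Dedecker,
Merlev\`ede and Peligrad (2014) showed that the FCLT is quenched if
$\sum_k\pi(|fP^kf|)<\infty$. This covers the optimal condition for strongly
mixing sequences. Their proof combines a blocking procedure, a normal
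approximation for doubly indexed arrays, and separate treatments of the finite
dimensional laws and of tightness. Gordin and Peligrad (2011) had obtained a
martingale approximation under a reinforcement of this condition. The work
closest to ours is that of Barrera, Peligrad and Peligrad (2016), who gave a
shorter proof of the quenched FCLT for ergodic chains by means of a family of
approximating martingales. Their hypothesis is a different one, bearing on the
products $(P^jf)(P^kf)$. It includes the strongly mixing case, and they
conjectured that the condition of Dedecker and Rio is sufficient.

In this paper we prove the full theorem of Dedecker, Merlev\`ede and Peligrad,
and this conjecture, by the classical route with a single martingale. The
apparent obstacle is that the hypothesis controls $\sum_kP^kf$ only where
$f\neq0$. We construct the increments of a transfer function $h$ by weak
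compactness, and an invariance argument then defines $h$ everywhere (Proposition
\ref{decomp}). Although $h$ may fail to be integrable, $fh$ is integrable.
Squaring the decomposition shows that $h^2$, along the trajectory, is a
martingale plus an ergodic sum of mean zero, so that Doob's inequality disposes
of the coboundary (Proposition \ref{general}).

The only limit theorems that we quote are the martingale FCLT and the ergodic
theorems of Birkhoff and Dunford--Schwartz. Two auxiliary lemmas, both variants
of known results, are proved in Section \ref{aux}.

\section{Results}\label{results}

Throughout, $T$ is an invertible, bimeasurable and measure preserving map of a
probability space $(\Omega,\mathcal A,\Pb)$, and $\I$ is its invariant
$\sigma$-algebra. Ergodicity is not assumed. We fix a sub-$\sigma$-algebra
$\F_0\subseteq T^{-1}(\F_0)$, and write $\F_k=T^{-k}(\F_0)$ and
$\E_k=\E(\cdot|\F_k)$. As in Dedecker, Merlev\`ede and Peligrad (2014), we
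suppose that there is a regular conditional probability
$(\Pb_\omega)_{\omega\in\Omega}$ given $\F_0$, and we take
$\E_0(Y)(\omega)=\int Y\,d\Pb_\omega$.

Given a centered and $\F_0$-measurable $X_0$ in $\Lb^2$, put $X_k=X_0\circ T^k$
and
\[
S_n=\sum_{k=1}^nX_k\,,\qquad \bar S_n=\max_{0\le k\le n}|S_k|\,,\qquad
W_n(t)=\frac{S_{[nt]}+(nt-[nt])X_{[nt]+1}}{\sqrt n}\,.
\]
Thus $W_n$ takes its values in $C([0,1])$ and $\|W_n\|_\infty=\bar S_n/\sqrt n$.
We denote by $W$ the Wiener measure, and by $\mathcal H^*$ the set of continuous
$\varphi:C([0,1])\to\mathbb R$ such that
$\sup_z|\varphi(z)|/(1+\|z\|_\infty^2)<\infty$.

\begin{thm}\label{mainth}
Suppose that
\begin{equation}\label{DR}
V_n=X_0\E_0(S_n)\quad\text{converges in }\Lb^1 .
\end{equation}
Then the series
\begin{equation}\label{eta}
\eta=\E(X_0^2|\I)+2\sum_{k\ge1}\E(X_0X_k|\I)
\end{equation}
converges in $\Lb^1$, its sum is nonnegative, and there is a set of probability
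one on which, for all $\varphi$ in $\mathcal H^*$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\E_0(\varphi(W_n))=\int\varphi(z\sqrt\eta)\,W(dz)\,.
\end{equation}
For each such $\varphi$, \eqref{limit} holds in $\Lb^1$ as well. If
\begin{equation}\label{cond}
\sum_{k\ge0}\|X_0\E_0(X_k)\|_1<\infty\,,
\end{equation}
then \eqref{DR} is satisfied, and the series \eqref{eta} also converges almost
surely.
\end{thm}

Under \eqref{cond}, this is Theorem 2.1 of Dedecker, Merlev\`ede and Peligrad
(2014). The $\Lb^1$ form of \eqref{limit} is due to Dedecker and Merlev\`ede
(2002), and is reproved below.

For a stationary Markov chain on its canonical space, take $X_k=f(\xi_k)$ and
$\F_0=\sigma(\xi_i,i\le0)$. The law of $W_n$ under $\Pb_\omega$ is then its law
for the chain started at $\xi_0(\omega)$. Theorem \ref{mainth} therefore gives
the FCLT from $\pi$-almost every point as soon as $f\sum_{k\le n}P^kf$ converges
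in $\Lb^1(\pi)$. This is the quenched form of the Dedecker--Rio theorem
conjectured by Barrera, Peligrad and Peligrad (2016); see also Remark \ref{ui}.

\section{A general result}\label{gen}

This section involves no stationarity, and will be applied under $\Pb_\omega$.
On any probability space with a filtration $(\G_k)_{k\ge0}$, let $(X_k)_{k\ge1}$
and $(h_k)_{k\ge0}$ be adapted sequences of square integrable variables such
that
\begin{equation}\label{defD}
D_k=X_k+h_k-h_{k-1}
\end{equation}
satisfies $\E(D_k|\G_{k-1})=0$ for $k\ge1$. Define $S_n$, $\bar S_n$ and $W_n$
as above, and let $M_n=D_1+\cdots+D_n$, so that $S_n=M_n+h_0-h_n$. In the
following conditions, $\sigma\ge0$ and $\eta$ are constants.
\begin{align*}
&\mathbf{C_1}\qquad \frac1n\sum_{k=1}^nD_k^2\to\sigma^2
 \quad\text{almost surely and in }\Lb^1 .\\
&\mathbf{C_2}\qquad \frac1n\sum_{k=1}^n(X_k^2+2X_kh_k)\to\eta
 \quad\text{almost surely and in }\Lb^1 .\\
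&\mathbf{C_3}\qquad \text{The averages }\ \frac1n\sum_{k=1}^n|X_kh_k|\
 \text{ are uniformly integrable.}
\end{align*}

\begin{prop}\label{general}
Under $\mathbf{C_1}$, $\mathbf{C_2}$ and $\mathbf{C_3}$, one has
$\eta\le\sigma^2$. If $\eta=\sigma^2$, then
\begin{enumerate}
\item[(i)] $n^{-1/2}\max_{k\le n}|S_k-M_k|\to0$ in probability;
\item[(ii)] $W_n$ converges in distribution to $\sigma B$, where $B$ is a
standard Brownian motion;
\item[(iii)] the sequence $\bar S_n^2/n$ is uniformly integrable.
\end{enumerate}
In that case $\E(\varphi(W_n))\to\E(\varphi(\sigma B))$ for all $\varphi$ in
$\mathcal H^*$.
\end{prop}

We shall use the martingale FCLT of McLeish (1974, Theorem 3.2) in this form.
Let $(D_k)$ be martingale differences such that
$n^{-1}\E(\max_{k\le n}D_k^2)\to0$ and, for some $\sigma>0$ and all $t\in[0,1]$,
$n^{-1}\sum_{k\le nt}D_k^2\to\sigma^2t$ in probability. Then the Donsker process
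of $(D_k)$ converges in distribution to $\sigma B$ in $C([0,1])$.

\medskip

\noindent\textit{Proof of Proposition \ref{general}.} Square the identity
$h_k+X_k=h_{k-1}+D_k$ and sum over $k$. This gives $h_n^2=L_n+\Psi_n$, where
\[
L_n=h_0^2+2\sum_{k=1}^nh_{k-1}D_k\,,\qquad
\Psi_n=\sum_{k=1}^n(D_k^2-X_k^2-2X_kh_k)\,.
\]
Here $(L_n)$ is a martingale, and $\Psi_n/n\to\sigma^2-\eta$ almost surely and
in $\Lb^1$. Since $0\le\E(h_n^2)=\E(h_0^2)+\E(\Psi_n)$, we get
$\eta\le\sigma^2$.

From now on $\eta=\sigma^2$. Then
\[
\E|L_n|\le\E(h_n^2)+\E|\Psi_n|\le\E(h_0^2)+2\,\E|\Psi_n|=o(n)\,.
\]
By Doob's inequality $\Pb(\max_{k\le n}|L_k|>\varepsilon n)\le
\E|L_n|/(\varepsilon n)$, the variables $n^{-1}\max_{k\le n}|L_k|$ tend to $0$
in probability. Moreover $n^{-1}\max_{k\le n}|\Psi_k|\to0$ almost surely. Hence
$n^{-1}\max_{k\le n}h_k^2\to0$ in probability, which proves (i).

By $\mathbf{C_1}$, $n^{-1}\max_{k\le n}D_k^2$ tends to $0$ almost surely and is
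dominated by a uniformly integrable sequence, so it tends to $0$ in $\Lb^1$. The
Donsker process of $(D_k)$ thus converges in distribution to $\sigma B$, by
McLeish's theorem if $\sigma>0$ and by Doob's inequality if $\sigma=0$. Together
with (i), this proves (ii).

For (iii), consider the martingale $N_k=h_0+M_k=S_k+h_k$. The nonnegative
variables $N_n^2/n$ converge in distribution to $\sigma^2B(1)^2$, and their
means converge to $\sigma^2$ by $\mathbf{C_1}$. They are therefore uniformly
integrable. Lemma \ref{maxineq} with $\lambda=a\sqrt n$ reads
\[
\E\Big(\frac{\bar S_n}{\sqrt n}-a\Big)_+^2\le
4\,\E\Big(\frac{|N_n|}{\sqrt n}-a\Big)_+^2
+4\,\E\Big(\one_{\bar S_n>a\sqrt n}\;\frac1n\sum_{k=1}^n|X_kh_k|\Big)\,.
\]
As $a\to\infty$, the first term on the right tends to $0$ uniformly in $n$. So
does the second, by $\mathbf{C_3}$ and because (ii) implies
$\sup_n\Pb(\bar S_n>a\sqrt n)\to0$. Since $x^2\one_{x>2a}\le4(x-a)_+^2$, (iii)
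follows. The last assertion is a consequence of (ii) and (iii). $\square$

\section{Proof of Theorem \ref{mainth} and further comments}

We return to the setting of Section \ref{results}, assume \eqref{DR}, and denote
by $V$ the limit of $V_n$.

\subsection{The decomposition}

\begin{prop}\label{decomp}
There is a real-valued $\F_0$-measurable variable $h_0$ such that, with
$h_k=h_0\circ T^k$ and $D_k=X_k+h_k-h_{k-1}$,
\[
X_0h_0=V\ \text{ a.s.},\qquad \E(D_1^2)\le\E(X_0^2+2V)\,,\qquad
\E_0(D_1)=0\ \text{ a.s.}
\]
\end{prop}

\noindent\textit{Proof of Proposition \ref{decomp}.} We start from the resolvent
approximation of Kipnis and Varadhan (1986) and Maxwell and Woodroofe (2000).
For $0<r<1$, define two elements of $\Lb^2$ by
\[
g_r=\sum_{k\ge1}r^k\,\E_0(X_k)\,,\qquad Y_r=X_1+g_r\circ T-g_r\,.
\]
By \eqref{DR} and Abel summation,
\begin{equation}\label{abel}
X_0g_r=(1-r)\sum_{n\ge1}r^nV_n\longrightarrow V\quad
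\text{in $\Lb^1$ as $r\uparrow1$.}
\end{equation}
Since $\E_0(X_1+g_r\circ T)=g_r/r$, we have $\E_0(Y_r)=(r^{-1}-1)g_r$. Taking
the second moment on both sides of $Y_r+g_r=(X_0+g_r)\circ T$, and cancelling
$\|g_r\|_2^2$, we find
\begin{equation}\label{energy}
\|Y_r\|_2^2+2(r^{-1}-1)\|g_r\|_2^2=\E(X_0^2+2X_0g_r)\,.
\end{equation}
The right-hand side tends to $\E(X_0^2+2V)$. Consequently $Y_r$ stays bounded in
$\Lb^2$ as $r\uparrow1$, and $\|\E_0(Y_r)\|_2^2=O(1-r)$. Choose $r_i\uparrow1$
such that $Y_{r_i}$ converges weakly in $\Lb^2$. Its limit $D$ satisfies
$\E(D^2)\le\E(X_0^2+2V)$ and $\E_0(D)=0$.

Mazur's lemma states that a weak limit is a norm limit of convex combinations.
Hence, for each $j$, there is a finite convex combination $u_j$ of
$\{g_{r_i}:i\ge j\}$ such that
\begin{equation}\label{mazur}
X_1+u_j\circ T-u_j\to D\ \text{ in }\Lb^2\qquad\text{and}\qquad
X_0u_j\to V\ \text{ in }\Lb^1 ,
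\end{equation}
the second limit coming from \eqref{abel}. After passing to a subsequence, both
limits hold almost surely.

Let $A\in\F_0$ be the set on which $(u_j)$ has no finite limit. The first limit
in \eqref{mazur} shows that $\one_A\circ T=\one_A$ almost surely, and the second
that $\one_AX_0=0$ almost surely. It follows that $\one_AX_k=0$ for every $k$,
and then that $\one_A\E_0(X_k)=\E_0(\one_AX_k)=0$. So all the $u_j$ vanish
almost surely on $A$. By the definition of $A$, this forces $\Pb(A)=0$. Set
$h_0=\lim_ju_j$ outside $A$ and $h_0=0$ on $A$. Then \eqref{mazur} gives $D_1=D$
and $X_0h_0=V$ almost surely. $\square$

\subsection{End of the proof}

\textit{The series \eqref{eta}.} For $k\ge1$, let $U=X_0X_k-X_0\E_0(X_k)$ and
$\bar U=\E(U|\I)$. By Lemma \ref{ergodic} applied to $U\circ T^{-k}$, the
variable $\bar U$ has an $\F_0$-measurable version. As $\E_0(U)=0$, we obtain
$\E|\bar U|=\E(U\operatorname{sign}\bar U)=0$. In other words,
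\[
\E(X_0X_k|\I)=\E(X_0\E_0(X_k)|\I)\quad\text{a.s.}
\]
The partial sums of \eqref{eta} are thus $\E(X_0^2+2V_n|\I)$, and they converge
in $\Lb^1$ to $\eta=\E(X_0^2+2V|\I)$. Condition \eqref{cond} clearly implies
\eqref{DR}. It also gives $\sum_k\|\E(X_0X_k|\I)\|_1<\infty$, hence the almost
sure convergence of \eqref{eta}.

\medskip

\noindent\textit{Almost sure convergence in \eqref{limit}.} Take $h_k$ and $D_k$
from Proposition \ref{decomp}, and let $\sigma^2=\E(D_0^2|\I)$ and
$\G_k=\sigma(h_0,X_1,h_1,\dots,X_k,h_k)\subseteq\F_k$. We check that, for almost
every $\omega$, the assumptions of Section \ref{gen} hold under $\Pb_\omega$.

The variables $X_k$ and $D_k$ are in $\Lb^2(\Pb_\omega)$, and $h_0$ is
$\Pb_\omega$-almost surely constant. Therefore $h_k=h_0+M_k-S_k$ is in
$\Lb^2(\Pb_\omega)$ too. For $k\ge1$, the identity $\E_0(\one_GD_k)=0$ holds
almost surely, simultaneously for all $G$ in a countable algebra generating
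$\G_{k-1}$. So the $D_k$ are martingale differences for $(\G_k)$ under
$\Pb_\omega$. Finally, Lemma \ref{ergodic} applied to the integrable variables
$D_0^2$, $X_0^2+2X_0h_0$ and $|X_0h_0|$ yields $\mathbf{C_1}$, $\mathbf{C_2}$
and $\mathbf{C_3}$, with the constants $\sigma^2(\omega)$ and $\eta(\omega)$.

The first assertion of Proposition \ref{general} now gives $\eta\le\sigma^2$
almost surely, whereas $\E(\sigma^2)\le\E(\eta)$ by Proposition \ref{decomp}.
Hence $\eta=\sigma^2\ge0$ almost surely. The last assertion of Proposition
\ref{general} then gives \eqref{limit}, outside a null set which does not depend
on $\varphi$.

\medskip

\noindent\textit{Convergence in $\Lb^1$.} It suffices to show that the sequence
$\E_0(\bar S_n^2)/n$ is uniformly integrable under $\Pb$. For $G\in\F_0$, apply
Lemma \ref{maxineq} with $\lambda=0$ to the variables $\one_GX_k$ and the
martingale $N_k=\one_G\E_k(S_n)$. Since $G$ is arbitrary and
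$X_k\E_k(S_n-S_k)=V_{n-k}\circ T^k$ (with $V_0=0$), we get
\[
\E_0(\bar S_n^2)\le4\,\E_0(S_n^2)+4\sum_{k=1}^n\E_0(|V_{n-k}|\circ T^k)\,.
\]
Expanding $S_n^2=\sum_{k\le n}(X_k^2+2X_k(S_n-S_k))$, we conclude that
\begin{equation}\label{dom}
\frac1n\,\E_0(\bar S_n^2)\le
\E_0\Big(\frac1n\sum_{k=1}^n\big(4X_0^2+12|V_{n-k}|\big)\circ T^k\Big)\,.
\end{equation}
The sequence $(V_n)$ is uniformly integrable by \eqref{DR}. This property is
preserved by composition with powers of $T$, by averaging and by conditioning,
so the right-hand side of \eqref{dom} is uniformly integrable. The proof of
Theorem \ref{mainth} is complete. $\square$

\subsection{Comments on the martingale approximation}

The transfer function $h_0$ is not integrable in general. When it is,
$\E_0(S_n)=h_0-\E_0(h_n)$ is bounded in $\Lb^1$, and the Appendix of Dedecker,
Merlev\`ede and Peligrad (2014) contains an example where this fails although
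\eqref{cond} holds. The situation is reminiscent of Gordin's $\Lb^1$ criterion
(see Esseen and Janson (1985)), where the martingale part is also square
integrable while the transfer function need not be. Even so, the martingale
approximates $S_n$ in a strong sense.

\begin{cor}
Under \eqref{DR}, $n^{-1}\E_0\big(\max_{k\le n}(S_k-M_k)^2\big)\to0$ almost
surely and in $\Lb^1$.
\end{cor}

\noindent\textit{Proof.} The sequence $(D_k)$ itself satisfies \eqref{DR}, with
transfer function $0$. Hence (iii) of Proposition \ref{general}, under
$\Pb_\omega$, and the bound \eqref{dom} apply to $M_n$ as well as to $S_n$. The
former, combined with (i), gives the almost sure convergence. The latter gives
uniform integrability under $\Pb$. $\square$

\begin{rmk}\label{ui}
Barrera, Peligrad and Peligrad (2016) write their conjecture with $|V_n|$ in
place of $V_n$ in \eqref{DR}. This form is covered too, because uniform
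integrability of $(V_n)$ is enough. Indeed the averages $X_0g_r$ are then
uniformly integrable. By the Dunford--Pettis theorem they converge weakly in
$\Lb^1$, along some sequence $r_i\uparrow1$, to a limit $V$. Using
\eqref{energy} along this sequence and Mazur's lemma in $\Lb^2\times\Lb^1$, we
again obtain \eqref{mazur}. The rest of the proof of \eqref{limit} is unchanged,
with $\eta$ defined as $\E(X_0^2+2V|\I)$.
\end{rmk}

\section{Auxiliary results}\label{aux}

\subsection{A maximal inequality}

The next lemma is a variant of Proposition 1 in Dedecker and Rio (2000). As in
their proof, we sum over the increments of the running maximum.

\begin{lma}\label{maxineq}
Let $(X_k)_{1\le k\le n}$ be an adapted sequence and $(N_k)_{1\le k\le n}$ a
martingale for the same filtration, both square integrable. For $\lambda\ge0$,
\[
\E(\bar S_n-\lambda)_+^2\le4\,\E(|N_n|-\lambda)_+^2
+4\,\E\Big(\one_{\bar S_n>\lambda}\sum_{k=1}^n|X_k(N_k-S_k)|\Big)\,.
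\]
\end{lma}

\noindent\textit{Proof of Lemma \ref{maxineq}.} Put
$A_k=(\bar S_k-\lambda)_+$, $\delta_k=A_k-A_{k-1}$ and $U_k=(|N_k|-\lambda)_+$.
Then $A_0=0$ and $0\le\delta_k\le|X_k|\one_{\bar S_n>\lambda}$. If $\delta_k>0$,
then $A_k=|S_k|-\lambda\le U_k+|N_k-S_k|$. Therefore
\[
A_n^2\le2\sum_{k=1}^n\delta_kA_k\le2\sum_{k=1}^n\delta_kU_k
+2\,\one_{\bar S_n>\lambda}\sum_{k=1}^n|X_k(N_k-S_k)|\,.
\]
Since $(U_k)$ is a submartingale and $(\delta_k)$ is adapted and nonnegative,
\[
2\sum_{k=1}^n\E(\delta_kU_k)\le2\,\E(A_nU_n)\le
\tfrac12\,\E(A_n^2)+2\,\E(U_n^2)\,.
\]
Combining the two displays gives the result. $\square$

\subsection{An ergodic theorem}

The use of an operator ergodic theorem in quenched problems is standard; compare
Derriennic and Lin (2001), and Lemma 7.1 in Dedecker, Merlev\`ede and Peligrad
(2014). The notation is that of Section \ref{results}.

\begin{lma}\label{ergodic}
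Let $Z$ be integrable and $\F_0$-measurable. Then $\bar Z=\E(Z|\I)$ has an
$\F_0$-measurable version, and for almost every $\omega$,
\[
\frac1n\sum_{k=1}^nZ\circ T^k\longrightarrow\bar Z(\omega)\qquad
\text{$\Pb_\omega$-almost surely and in $\Lb^1(\Pb_\omega)$.}
\]
\end{lma}

\noindent\textit{Proof of Lemma \ref{ergodic}.} We may suppose $Z\ge0$. By
Birkhoff's theorem for $T^{-1}$, $\bar Z$ is the almost sure limit of the
$\F_0$-measurable variables $n^{-1}\sum_{k\le n}Z\circ T^{-k}$. This proves the
first claim, and shows that $\bar Z=\bar Z(\omega)$ $\Pb_\omega$-almost surely
for almost every $\omega$.

By Birkhoff's theorem for $T$, the averages $Z_n^*=n^{-1}\sum_{k=1}^nZ\circ T^k$
converge to $\bar Z$ in $\Lb^1(\Pb)$ and $\Pb$-almost surely, hence
$\Pb_\omega$-almost surely for almost every $\omega$. The operator
$KY=\E_0(Y\circ T)$ is a contraction of both $\Lb^1$ and $\Lb^\infty$. By the
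Dunford--Schwartz theorem (see Krengel (1985)), the Ces\`aro means of such an
operator converge almost surely on $\Lb^1$. Thus
$\E_0(Z_n^*)=n^{-1}\sum_{k=1}^nK^kZ$ converges almost surely, necessarily to its
$\Lb^1$ limit $\E_0(\bar Z)=\bar Z$. For almost every $\omega$, the nonnegative
variables $Z_n^*$ therefore converge to $\bar Z(\omega)$ $\Pb_\omega$-almost
surely, and so do their $\Pb_\omega$-means. Scheff\'e's lemma gives the
convergence in $\Lb^1(\Pb_\omega)$. $\square$

\end{document}
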